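# Geodesic motions and geodesic foliations in variable negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-collision problem on closed manifolds of negative curvature. Closed hyperbolic 3-manifolds are known to have no continuous geodesic foliation and no smooth geodesic motion. We show that negative curvature alone is no obstruction: there is a closed 3-manifold with a $C^\infty$ metric of negative sectional curvature that is continuously foliated by geodesics. The leaves come from the billiard flow of the $(2,3,7)$ triangle, lifted to a triple branched cover.

## 1. Introduction

Let $\mathcal V$ be a continuous unit vector field on a closed Riemannian manifold $(M,g)$. Following Allout, Boukholkhal, Messaci and Zeghib [ABMZ], we say that $\mathcal V$ generates a **geodesic motion** if all the maps $p\mapsto\exp_p(t\mathcal V(p))$ are homeomorphisms. The motion is **stationary** if these maps form a flow, in which case the trajectories foliate $M$ by geodesics. The problem of [ABMZ] is to describe all such motions. In negative curvature, it starts with existence.

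**Question 1.1.** Can a closed manifold of negative curvature carry a geodesic motion, or even a geodesic foliation?

### 1.1. The hyperbolic case

Hyperbolic space has many geodesic foliations [GS], but compactness is a severe constraint. Zeghib [Z1] proved that a closed hyperbolic 3-manifold has no continuous geodesic foliation. In [ABMZ], smooth geodesic motions on such manifolds are shown to be stationary, and are thereby excluded. See [Z2] for the rigidity of $C^1$ invariant submanifolds of Anosov systems.

By contrast, flows whose orbits are only *quasi*-geodesics are abundant [Z1, FM, FL]. Their orbits can be straightened, and the difficulty is that the resulting geodesics cross each other.

### 1.2. Variable curvature

We answer Question 1.1 positively. To our knowledge this is the first example, in any dimension.

**Theorem 1.2.** *There is a closed orientable 3-manifold $M$ with a $C^\infty$ Riemannian metric $g$ of negative sectional curvature that admits a continuous foliation by oriented geodesics. In particular, $(M,g)$ carries a continuous stationary geodesic motion.*

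Thus Zeghib's theorem does not extend to variable curvature.

### 1.3. The method

We collapse the unit tangent bundle of a triangle orbifold along its fibres. In the limit, two requirements become linear conditions: that the curvature be negative, and that the billiard orbits be geodesics. We solve these away from the orbits that run along the mirrors (Section 4). Small oscillations then make the solution normally hyperbolic (Section 5). Branching along the mirror orbits lets us remove the remaining singularity (Section 6). This moves the geodesics slightly, and we show that they stay disjoint (Sections 7 and 8).

Several ideas are borrowed. Cone structures collapsing onto a Coxeter polygon were studied by Porti [Po], and the smoothing of large cone angles is due to Gromov and Thurston [GT]. Section 5 is in the spirit of convex integration [Gr], and Section 7 in that of normal hyperbolicity [HPS].

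## 2. Further comments and results

### 2.1. The obstruction is metric

By geometrization, $M$ also has a hyperbolic metric, to which [Z1] applies. So the existence of a geodesic foliation depends on the negatively curved metric, and not only on the manifold. Finite covers of $M$ give infinitely many examples.

### 2.2. Regularity

The metric is smooth, but the foliation is not $C^1$: it has a closed leaf with three stable half-leaves. We make no claim about smooth motions in variable curvature, nor about higher dimensions.

### 2.3. Null foliations

By the correspondence of [ABMZ], the spacetime $(M\times\mathbb R,\,g-dt^2)$ has a continuous foliation by lightlike geodesics.

## 3. Collapsed metrics on the unit tangent bundle

Let $g_0$ be the metric of $\mathbb H^2$, and let $\phi_t$ be the geodesic flow on $N=T^1\mathbb H^2$. We use the standard frame $V,X,\partial$, where $V$ generates $\phi_t$, $X$ is horizontal and $\partial$ rotates the fibres. The connection form is $d\theta$.

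A *horizontal tensor* is a tensor on $\mathbb H^2$ depending on a point of $N$. The horizontal forms $\alpha,\xi$ dual to $V,X$ satisfy $\partial\alpha=\xi$ and $\partial\xi=-\alpha$. We write $\nabla$ for the symmetrized covariant derivative along horizontal lifts, and $\operatorname{Hess}=\nabla\nabla$. Both commute with $\partial$. The fields $U_\pm=(\partial\pm X)/2$ satisfy $U_\pm(y\circ\phi_t)=e^{\pm t}(U_\pm y)\circ\phi_t$, so that
$$\partial V^2y=(V+1)^2U_+y+(V-1)^2U_-y.\tag{3.1}$$

Let $D>0$ be a function, $\eta$ a horizontal 1-form and $k$ a horizontal quadratic form. Set
$$q=D^2d\theta^2+2\eta\,d\theta+k,\qquad g_\varepsilon=g_0+\varepsilon^2q,$$
and define $E$, $P$, $Q$ by
$$DE=\tfrac12\partial k-\nabla\eta,\qquad P=\operatorname{Hess}D+\partial E,\qquad Q=P(V,V)/D.\tag{3.2}$$
A *height* is a local function $Y$ with $\partial Y=D$. Its *force* is $F=E+\operatorname{Hess}Y$, and $\partial F=P$.

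**Lemma 3.1.** *As $\varepsilon\to0$, the following hold on compact sets, and remain true if a smooth term $O(\varepsilon^4)$ is added to $g_\varepsilon$.*

1. *In the coordinates $(x,Y)$, the geodesic equation converges smoothly, at rate $O(\varepsilon^2)$, to*
$$\nabla_{\dot x}\dot x=0,\qquad \ddot Y=F(\dot x,\dot x).\tag{3.3}$$
2. *The curvature operator converges. In the limit the horizontal plane is an eigenplane of curvature $-1$, and the plane spanned by $\partial$ and a unit horizontal vector $Z$ has curvature $-P(Z,Z)/D$.*

*Proof.* Let $\zeta$ be a horizontal vector field. Adding $\mathcal L_\zeta g_0=2\,\partial\zeta\,d\theta+2\nabla\zeta$ to $q$ leaves $(D,E)$ unchanged. Up to $O(\varepsilon^4)$, it changes $g_\varepsilon$ by a diffeomorphism $O(\varepsilon^2)$-close to the identity. We call this a *gauge change*.

Subtracting $\mathcal L_\zeta g_0$ with $\partial\zeta=\eta-D\nabla Y$, we get $q=dY^2+k'$ with $\frac12\partial_Yk'=F$. With $h=\varepsilon Y$, the metric is $dh^2+g_0+\varepsilon^2k'(x,h/\varepsilon)$. The level sets of $h$ have second fundamental form $\varepsilon F+O(\varepsilon^3)$. The geodesic equation gives (1), and the Gauss, Codazzi and Riccati equations give (2). ∎

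We will first construct the *pair* $(D,E)$, and find $q$ afterwards. A pair is *balanced* if $E(V,V)=0$, which means that the orbits of $\phi_t$ solve (3.3). For a function $y$, the *modification by $y$* is
$$(D,E)\mapsto\big(D+\partial y,\ E-\operatorname{Hess}y+(V^2y)g_0\big).\tag{3.4}$$
It preserves balance. It adds $y$ to $Y$, adds $(V^2y)g_0$ to $F$, and adds $(\partial V^2y)g_0$ to $P$.

## 4. The $(2,3,7)$ billiard

### 4.1. The manifold

Let $W$ be the reflection group of the triangle with angles $\pi/2,\pi/3,\pi/7$. We call its mirrors *walls*, and let $L\subset N$ be the set of vectors tangent to walls. All walls are conjugate, and each is reversed by a half-turn. So $W$ permutes the orbits in $L$ transitively.

The group $W$ preserves the orientation of $N$ and acts freely off $L$. Near $L$, a reflection acts as a half-turn. Hence $N/W$ is a closed orientable 3-manifold containing the knot $L/W$.

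The vectors based on walls and transverse to them form surfaces, co-oriented by $V$. These define a class in $H^1((N\setminus L)/W;\mathbb Z)$ with value $\pm1$ on a meridian. Let **$M$ be the associated cyclic triple cover of $N/W$, branched over $L/W$**. The flow $\phi_t$ induces a continuous flow $\psi_t$ on $M$. We also write $L$ for the branch locus in $M$.

An object on $N$ is *even* if it is $W$-invariant, and *odd* if it is multiplied by the determinant. Below, $D,P,k$ are even and $Y,y,E,F,\eta$ are odd.

For a wall $c$, let $(s,n)$ be oriented Fermi coordinates, and let $\vartheta$ be the angle from $\partial_s$. Near $L$, put
$$\rho^2=\sinh^2n+(V\sinh n)^2\approx n^2+\vartheta^2 .$$
This function is convex along orbits. The sets $\{\rho\le\text{const}\}$ are called *tubes*. A tensor has *order 1* if its $i$-th derivatives in $(n,\vartheta)$ are $O(\rho^{1-i})$ for $n\ne0$, and the same holds after differentiating in $s$. Its *norm* is the best constant for $i\le2$, with no derivative in $s$.

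### 4.2. A balanced pair with negative curvature

Let $m$ be the hyperbolic cosine of the distance to the incentre of the current tile. The inradius $r_0$ satisfies [Be, §7.14]
$$\tanh^2r_0=\frac{\cos^2(\pi/7)-3/4}{3(1+\cos(\pi/7))}.$$
The farthest vertex is at distance $r_1$, where $\sinh r_1=\sinh r_0/\sin(\pi/14)$. Hence $1\le m<1.11$.

In each tile, $\operatorname{Hess}m=m\,g_0$. Put $\kappa=2\sinh r_0$. Near any point, $m+\frac\kappa2\sum|\sinh n_c|$ is smooth, where the sum is over the walls through that point. So along a geodesic crossing walls at times $t_j$ and angles $\beta_j$, we have $m-\ddot m=\kappa\sum\sin\beta_j\,\delta_{t_j}$. For a rapidly decaying function $w$, this gives
$$\kappa\sum_jw(t_j)\sin\beta_j=\int(w-\ddot w)\,m\ \le\ \|w\|:=\int w+0.11\int(w-\ddot w)_+ .\tag{4.1}$$

**Proposition 4.1.** *There are continuous odd $y_1$ and $\Phi_1$ such that, for every large constant $R$, the formulas*
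$$D=R+m+\partial y_1,\qquad E=\Phi_1-\operatorname{Hess}y_1$$
*off the walls define a smooth balanced pair on $N\setminus L$ with the following properties.*

1. *$P$ and all $V^jD$ are bounded, $D\ge R/2$, and $P\ge0.03\,g_0$.*
2. *The fibre integral $\oint\Phi_1\,d\theta$ equals $\nabla\eta_1$ for a continuous odd form $\eta_1$.*
3. *Near $L$ there is an odd height $Y$ of order 1, smooth for $n\ne0$, such that $Y\pm\frac{\pi\kappa}4|\sinh n|$ is smooth for $\pm\vartheta>0$. Its force is $F=\tau(s)\,dn\,ds+(\text{order }1)$, with $\tau$ periodic.*

*Proof.* Suppose the geodesic of $v$ crosses the wall $c$. Let $t$ be the time since the crossing, let $\beta\in(0,\pi)$ be the angle from $c$, and put $u=\pi/2-\beta$. Then $\sinh|n|=\sinh|t|\sin\beta$, and
$$Vt=1,\qquad Vu=0,\qquad \partial u=-\cosh t,\qquad \partial t=-\sinh t\tan u .$$
Write $\mathsf c=\cosh t$ and $b=16/(9\pi)$. Set
$$A=b(4\mathsf c^{-5}-3\mathsf c^{-7}),\qquad B=b\,\mathsf c^{-6},\qquad G(t)=\int_{|t|}^\infty(t'-|t|)A(t')\,dt'.$$
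Then $\int A=1$, $\ddot G=A-\delta_0$ and $2B\mathsf c-\dot B\sinh t=2A$. Define
$$y_c=\kappa\,G\,u\cos u,\qquad F_c=\kappa\,(A\,u\cos u\;\alpha^2-B\cos^2u\;\alpha\xi),$$
and let both vanish if the geodesic misses $c$. We have $F_c(V,V)=V^2y_c$ off $c$. Take $y_1=\sum y_c$ and $\Phi_1=\sum F_c$. The pair is balanced, and $P=mg_0+\sum\partial F_c$.

*Positivity.* With $\hat A=A\mathsf c-\dot A\sinh t$, direct differentiation gives
$$\partial F_c/\kappa=(-A\mathsf c\cos u+\hat A\,u\sin u+B\cos^2u)\,\alpha^2+2A\cos u\,(u-\sin u)\,\alpha\xi-B\cos^2u\;\xi^2 .$$
The function $\tilde A=A/\mathsf c$ decreases with $|t|$, so $B\le\tilde A\le\hat A$. Also $\cos u\,(1-\cos u)\le\frac12u\sin u$. The coefficient of $\alpha^2$ is therefore at least $-(A\mathsf c-B)\cos u+\frac12\tilde A\,u\sin u$.

The last summand absorbs the cross term, at the cost of
$$2A\mathsf c\cos u\;\frac{(u-\sin u)^2\cot u}{u}\,\xi^2\ \le\ \tfrac2{27}A\mathsf c\cos u\;\xi^2 .$$
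Here we used $|u-\sin u|\le|u|^3/6$ and $u^5\cot u\le u^4(1-u^2/3)\le4/3$. Therefore
$$\partial F_c\ge-\kappa\sin\beta\,(w_1\alpha^2+w_2\xi^2),\qquad w_1=4b(\mathsf c^{-4}-\mathsf c^{-6}),\quad w_2=B+\tfrac2{27}(w_1+B).$$
We have $\int w_1=\int B=16b/15$. With $z=\tanh t$,
$$(w_1-\ddot w_1)\,dt=4b(1-z^2)(-2+29z^2-42z^4)\,dz,\qquad (B-\ddot B)\,dt=b(1-z^2)^2(7-42z^2)\,dz.$$
The positive parts have integrals less than $5.24\,b$ and $3.57\,b$. So $\|w_1\|<0.93$, $\|B\|<0.826$ and $\|w_2\|<0.96$. By (4.1), $P\ge0.04\,g_0$.

A unit segment meets a bounded number of walls. We may thus truncate $A$ and $B$ at large $|t|$, keeping $\int A=1$, with an arbitrarily small effect on $P$. The sums become locally finite.

*Smoothness across walls.* Take $\vartheta\in(0,\pi)$ modulo $\pi$. Put $\Delta=\frac\kappa2|\sinh n|(\vartheta-\frac\pi2)$, $Y_c=y_c-\Delta$ and $\hat F_c=F_c-\operatorname{Hess}\Delta$, computed off $c$. The wall $c$ contributes $\partial Y_c$ to $D$ and $\hat F_c-\operatorname{Hess}Y_c$ to $E$, and the rest of $m$ is smooth across $c$.

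Since $\tan\vartheta=\cosh t\tan\beta$, near $t=0$ we have
$$Y_c=\sin\beta\,(a_1+\operatorname{sign}(t)\,t^3a_2),\qquad \hat F_c=\sin\beta\,(a_3+\operatorname{sign}(t)\,t\,a_4),$$
where the $a_i$ are smooth in $(t,\beta)\in\mathbb R\times[0,\pi]$. Replace $\operatorname{sign}(t)$ by a smooth odd function of $t/\delta$ that agrees with it for $|t|\ge\delta$. Then restore balance by adding a multiple of $g_0$ to $\hat F_c$.

For any $a(t,\beta)$ supported near $t=0$, the quantity $\partial(a\sin\beta)$ is bounded by a constant times $|a|+|a_\beta|+|ta_t|$. So $D$ and $P$ change by $O(\delta)$. We keep the notation $y_c,F_c$ for the adjusted terms. This proves (1).

*Proof of (2).* The tensor $\oint F_c\,d\theta$ is invariant under translations along $c$, and changes sign under reflections preserving $c$. It therefore has the form $\nabla(f(n)\,\partial_s^\flat)$, with $f$ odd and constant for large $n$.

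Subtracting $f(\infty)\operatorname{sign}(n)\,\partial_s^\flat$ makes the primitive vanish far from $c$, but creates a jump along $c$. Now consider the field that, in each tile, generates the positive rotation about the incentre. It is Killing in each tile, and it jumps across every wall by the same nonzero multiple of $\partial_s$. A multiple of this field cancels all the jumps.

*Proof of (3).* Take $Y=\int_0^\vartheta D\,d\vartheta$. Up to smooth odd terms, $Y=y_c-\frac\kappa2|\sinh n|\,\vartheta$. The non-smooth parts of $Y$ and $F$ have order 1. On $L$, a smooth odd quadratic form has only a $dn\,ds$ component. ∎

## 5. Domination

Horizontal Jacobi fields grow at rate 1, and vertical ones at a rate at least the average of $\sqrt Q$. We now make the vertical rate the larger one along every orbit.

### 5.1. Prescribing derivatives on invariant sets

**Lemma 5.1.** *Let $Z\subsetneq N$ be closed and invariant under $W$ and $\phi_t$. Let $\mathcal K$ be closed, $W$-invariant and disjoint from $Z$. Let $r_\pm$ be smooth even functions such that*
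$$r_+,\qquad (V+1)^2r_+,\qquad r_++r_-,\qquad (V+1)^2r_++(V-1)^2r_-$$
*are positive on $Z$. For each $\delta>0$ there is a smooth odd $y$, vanishing near $\mathcal K$, such that:*

- *$|y|+|V^2y|<\delta$, $\ \partial y>-\delta$ and $\partial V^2y>-\delta$ everywhere;*
- *$|V^j(U_\pm y-r_\pm)|<\delta$ near $Z$, for $j\le2$.*

*Proof.* Work on a compact surface covering $\mathbb H^2/W$, and let $\delta'\ll\delta$. By ergodicity, $Z$ has measure zero. So there is a smooth even $f$ of mean zero with $-\delta'\le f\le1$ and $f=1$ near $Z$.

The horocycle flow $h_\sigma$ of $U_+$ is uniquely ergodic [Fu]. For large $\ell$, the function $y_0=-\int_0^\ell(1-\sigma/\ell)f\circ h_\sigma\,d\sigma$ thus satisfies $|U_+y_0-f|<\delta'$. We may replace $y_0$ by its odd part.

Take a smooth compactly supported probability density $w$ with $\int|\dot w|+|\ddot w|<\delta'$, and put
$$o_+=\int w(t-T)\,e^{-t}\,y_0\circ\phi_t\,dt.$$
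Then $U_+o_+$ takes values in $[-2\delta',1+\delta']$ and is $\delta'$-close to 1 near $Z$. Its first two $V$-derivatives are $O(\delta')$. As $T\to\infty$, the functions $o_+$ and $U_-o_+$ tend to zero, together with their $V$-derivatives. Define $o_-$ in the same way, with time reversed.

Averaging along the flow also gives even cutoffs that equal 1 near $Z$, are supported in any given neighbourhood of $Z$, and have $V$-derivatives $O(\delta')$. Choose such a cutoff $\chi_+$, supported away from $\mathcal K$ and where the four functions are positive. Then choose $o_+$ with $T$ large. Next choose $\chi_-$, supported where $\chi_+U_+o_+$ is $\delta'$-close to 1, and then $o_-$. Set
$$y=\chi_+r_+o_++\chi_-r_-o_- .$$
Up to errors $O(\delta')$ in two $V$-derivatives, $(U_+y,U_-y)$ is a slowly varying convex combination of $(0,0)$, $(r_+,0)$ and $(r_+,r_-)$. Now apply (3.1). ∎

Suppose $S$ is smooth and even, $d=1+VS$ is positive on $Z$, and $\Lambda>0$. Take
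$$r_\pm=\tfrac\Lambda2\Big(d\pm\big(a-\tfrac12(Vd+S)\big)\Big).$$
The last two functions in the lemma are then $\Lambda d$ and $\Lambda$. The first two are positive if the constant $a$ is large, or if $a=0$ and $S$ is $C^4$-small. Near $Z$, the modification by $y$ adds approximately $\Lambda d$ to $D$ and $\Lambda g_0$ to $P$. We call this *inserting $(\Lambda d,\Lambda)$ along $Z$*.

### 5.2. A dominated pair

Fix an even cutoff $\chi_0\ge0$ that vanishes near $L$ and is not identically zero on any fibre. Below, $C$ denotes constants independent of $R$, $\nu$ and the later choices.

**Proposition 5.2.** *Let $R$ be large and $\nu>0$ small. There are a smooth balanced pair on $N\setminus L$, a tube $T_0=\{\rho\le\rho_0\}$ on which $\chi_0=0$, and constants $\Lambda\ge1/\nu$, $c>0$, $K$, such that:*

1. *$D$ and $P$ are bounded, $\inf D>0$, and $P\ge0.02\,g_0$.*
2. *Along every orbit segment of length $T$ off $L$, we have $\int\sqrt Q\ge(1+c)T-K$. For segments in $T_0$, the constant $K$ can be replaced by $C\nu$. This remains true if $P$ is changed by at most $0.01\,g_0$ on the support of $\chi_0$.*
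3. *In $T_0$ there is a height $Y$, with the smoothness properties of Proposition 4.1(3), such that $Y-\Lambda\vartheta$ and $F-Yg_0$ have order 1 and norm at most $C\nu\Lambda$.*
4. *Off the walls, $D=R+m+\partial y$ and $E=\Phi_1+F_0+\Phi_2-\operatorname{Hess}y$. Here $y$ and $\Phi_2$ are Lipschitz and vanish on $L$, with $|y|\le C$ and $|\Phi_2|\le1/R$. The tensor $F_0$ is smooth and constant on fibres, and $|(R+m)F_0-\nabla\eta_2|\le1$ for a smooth odd form $\eta_2$ on $\mathbb H^2$.*

*Proof.* We start from Proposition 4.1. All tolerances in Lemma 5.1 are taken small enough for (1) and (4).

**Step 1: a window.** Choose a short time interval $I$ on $L$, away from the vertices. Choose $S$ so that $d$ is positive on $L$ and equals a small constant $d_0$ on $I$. Insert $(\Lambda_1d,\Lambda_1)$ along $L$, with $\Lambda_1$ large. We obtain a tube $T'\subset\{\chi_0=0\}$ in which $P\ge\frac12\Lambda_1g_0$, and in which $|V^jD|\le2d_0\Lambda_1$ over $I$ for $j\le2$.

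In a cross-section at the start of $I$, take a thin open rectangle $U$ with stable and unstable sides, around a fundamental segment of a stable half-leaf of $L$. We arrange that the flow box $U\times I$ lies in $T'$ and avoids the walls, and we saturate it by $W$. Each passage from outside $T'$ into a small enough tube then crosses $U$ first.

Points whose orbits meet a given open set at arbitrarily large positive times are dense, and likewise for negative times. So we can enlarge $U$ slightly to make each stable side flow forward into $U$, and each unstable side flow backward into $U$. An orbit that avoids $U$ then avoids $\overline U$. Steps 2–4 change nothing near the closed box.

**Step 2: removing $\tau$.** Modifications by smooth odd functions do not affect $\tau$. Take an even compactly supported $f$ with $f''(0)=1$. Take a cutoff $\chi(\vartheta)$ that equals 0 for $|\sin\vartheta|\le\vartheta_0/2$ and 1 for $|\sin\vartheta|\ge\vartheta_0$. Summing over the walls, put
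$$F_0=\lambda\sum f''(n/w)\,dn\,ds,\qquad y_2=\lambda w^2\sum f(n/w)\,\chi(\vartheta)\cot\vartheta .$$
Modify by $y_2$, and add $F_0-F_0(V,V)g_0$ to $E$. The pair stays balanced.

Up to $O(w)$, with one $\partial$-derivative, we have
$$V^2y_2-F_0(V,V)=\lambda\sum f''(n/w)\,(\chi-1)\sin\vartheta\cos\vartheta .$$
For $w\ll\vartheta_0\ll1$, the change in $P$ is thus $O(w)$ outside $T'$, and at most $C|\lambda|$ inside. The change in $D$ is small.

The mean of $\tau$ changes by $\lambda(1+O(w))$. So we can make this mean zero, with $\lambda$ bounded independently of $\Lambda_1$, and we take $\Lambda_1\gg|\lambda|$. Adding $h(s)\sinh n$ to $Y$, where $2h'=-\tau$, makes $F$ of order 1.

For (4), take $\eta_2=\lambda w\sum(R+\tilde m)f'(n/w)\,ds$, where $\tilde m$ is a smooth even approximation of $m$.

**Step 3: an almost conformal tube.** Let $S_0$ be a fixed smooth even function, so close to $m$ that it is non-constant on every unit geodesic segment. From now on $S=\nu S_0$ and $d=1+VS$. Since $d^{-1/2}\ge1-\frac12VS+\frac14(VS)^2$, there is $c>0$ such that
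$$\int d^{-1/2}\ge(1+2c)T-C\nu\tag{5.1}$$
along every segment of length $T$.

Insert $(\Lambda d,\Lambda)$ along $L$, with $a=0$ and $\Lambda$ very large. For this $y$, the derivatives of $y-\Lambda\vartheta$ and of $V^2y-y$ along $L$, in the directions $X$ and $\partial$, are $O(\nu\Lambda)$. Hence (3) holds in a small tube $T_0$, and in that tube
$$\sqrt Q\ge d^{-1/2}-c .\tag{5.2}$$

**Step 4: orbits that miss the window.** Let $Z$ be the union of the orbits that avoid both $U$ and the interior of $T_0$. It is disjoint from the closed box. It is also disjoint from $T_0$, because an orbit through $T_0$ has either crossed $U$ or converges to $L$ in the past.

Insert $(\Lambda'd,\Lambda')$ along $Z$, with $\Lambda'$ very large, changing nothing near $T_0$ or near the box. Then (5.2) holds near $Z$, even after a change of $P$ by $0.01\,g_0$.

By compactness, a segment that avoids $U$ and the interior of $T_0$ stays near $Z$, except for a bounded time at each end. Between two crossings of $U$ there is at most one passage through $T_0$. So (5.1) and (5.2) give the estimate in (2), up to a bounded loss for each crossing of $U$.

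**Step 5: paying for the losses.** Let $x^u$ be a function on the box that is constant on weak stable leaves, with $\partial x^u\neq0$. Then $Vx^u=0$ and $V\partial x^u=-\partial x^u$.

Take a 1-periodic $h$ with $-2\le h'\le1$, and with $h'=1$ on an interval of length greater than $\frac12$. Let $\chi_1,\chi_2$ be cutoffs in time with disjoint supports in $I$. Let $\chi$ be a transverse cutoff that equals 1 on $\overline U$ and is supported very near it. For a small constant $D_*>0$, modify by the odd extension of
$$y=-\delta\sum_{i=1,2}h\Big(\frac{x^u}\delta+\frac i2\Big)\,\chi\,\chi_i\,\frac{D-D_*}{\partial x^u}.$$
Up to $O(\delta)$, the function $D$ changes by $-\sum h'\chi\chi_i(D-D_*)$, and $P$ changes by at most $C_Id_0\Lambda_1$. The constant $C_I$ depends only on $I$, and we chose $d_0$ so that $C_Id_0<\frac14$.

For every orbit crossing $U$, one of the two values of $h'$ equals 1. That orbit spends a definite time where $D=D_*+O(\delta)$ and $P\ge\frac14\Lambda_1g_0$. Taking $D_*$ small, and then $\delta$ small, makes the gain in $\int\sqrt Q$ exceed the loss in Step 4. ∎

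## 6. The metric

From now on, $\nu$ and $1/R$ are fixed and small. We choose in turn a radius $\rho_1\ll\rho_0$, the parameter $\varepsilon$, and a smoothing of the cone. Constants $K$ may depend on the pair, but not on these three choices.

### 6.1. A hyperbolic cone near $L$

Replace $F$ by $Yg_0+\chi(\rho/\rho_1)(F-Yg_0)$, where $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. We still have $P=Dg_0+O(\nu\Lambda)$ in $T_0$. Balance is lost only for $\rho\le3\rho_1$, where $|E(V,V)|\le C\nu\Lambda\rho$. We include this change in $\Phi_2$, which stays Lipschitz uniformly in $\rho_1$.

The metric $\cosh^2(\varepsilon Y)g_0+\varepsilon^2dY^2$ is hyperbolic, and its force is $Yg_0$. The rotation of $\mathbb H^3$ about $c$ through the angle $\varepsilon a$ acts as $Y\mapsto Y+a\sinh n$, up to terms $O(\varepsilon^2)$.

The tube $\{\rho\le2\rho_1\}$ minus $L$ is covered by four charts. Their smooth heights are $Y$ on $\{\pm n>0\}$ and $Y\pm\frac{\pi\kappa}4|\sinh n|$ on $\{\pm\vartheta>0\}$. Adjust these charts by $O(\varepsilon^2)$, using a partition of unity homogeneous in $(n,\vartheta)$, so that the transition maps become exact rotations.

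This gives a hyperbolic cone metric $g^{\rm cone}_\varepsilon$ of angle $2\pi+O(\varepsilon)$, invariant under the stabilizer of the orbit. On compact subsets of the punctured tube,
$$g_\varepsilon^{\rm cone}=g_0+\varepsilon^2q_c+O(\varepsilon^4).$$
The tensor $q_c$ has the pair $(D,E)$, and its coefficient $\eta_c$ is bounded.

### 6.2. Realizing the pair

**Lemma 6.1.** *One can correct $E$ on the support of $\chi_0$ so that the pair comes from a smooth even $q$ on $N\setminus L$. The correction vanishes on $V$, changes $P$ by $O(1/R)$, and has $\partial$-derivatives that are Lipschitz uniformly in $\rho_1$. For $\rho\le\frac32\rho_1$,*
$$q=q_c+a\cosh^2n\,ds^2+k_0,$$
*where $a$ is a constant and $k_0=O(n^2)$ is a smooth tensor on $\mathbb H^2$.*

*Proof.* Let $\chi$ be a cutoff that equals 1 for $\rho\le\frac32\rho_1$ and is supported in $\rho<2\rho_1$. The tensor
$$\mathcal E=DE-\tfrac12\partial(\chi k_c)+\nabla(\chi\eta_c)$$
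is smooth on $N$ and vanishes near $L$. To solve (3.2), we need its fibre integral $\bar{\mathcal E}$ to lie in the image of $\nabla$.

Put $\Phi=\Phi_1+F_0+\Phi_2$. In each tile,
$$DE=D\Phi-y\,m\,g_0+\nabla(y\nabla m-D\nabla y)+\tfrac12\partial(\nabla y\otimes\nabla y).$$
The fibre integrals of $y\nabla m-D\nabla y$ and of $\chi\eta_c$ are continuous across walls. For the tangential components this is clear, and for the normal components it follows from oddness. Moreover,
$$\oint D\Phi_1=(R+m)\oint\Phi_1-\oint y\,\partial\Phi_1,\qquad \oint D=2\pi(R+m).$$
By Propositions 4.1(2) and 5.2(4), we get
$$\bar{\mathcal E}=\nabla\eta_*+\mathcal E_1$$
as distributions, where $\eta_*$ is continuous and $|\mathcal E_1|\le C$. The tensor $\mathcal E_1$ is Lipschitz uniformly in $\rho_1$. Indeed, $y$ and $\Phi_2$ are $O(\rho)$, while $D$ and $\partial\Phi_1$ have gradients $O(1/\rho)$.

In constant curvature, $\nabla$ intertwines the heat flows of the Hodge and Lichnerowicz Laplacians. Running them for a very short time replaces $\eta_*$ by a smooth form $\eta_0$. Since $\bar{\mathcal E}$ is smooth, $\bar{\mathcal E}-\nabla\eta_0$ satisfies the same two bounds as $\mathcal E_1$.

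For a quadratic form $\mathsf T$ on $\mathbb H^2$, consider the correction $E'=\chi_0(\mathsf T-\mathsf T(V,V)\alpha^2)$. The map $\mathsf T\mapsto\oint E'$ is positive definite, because it is an average of orthogonal projections with no common kernel. Integration by parts gives $\oint DE'=R\oint E'+O(|\mathsf T|)$. So we can solve
$$\oint DE'=\nabla\eta_0-\bar{\mathcal E},\qquad\text{with } \mathsf T=O(1/R).$$
Integrating along the fibres now gives a smooth even $k_1$ such that $\frac12\partial k_1-\nabla\eta_3=\mathcal E+DE'$, where $\eta_3=-\eta_0/2\pi$. Take $k=\chi k_c+k_1$ and $\eta=\chi\eta_c+\eta_3$.

Near $L$ we have $\frac12\partial k_1=\nabla\eta_3$. The gauge change $\zeta=\vartheta\eta_3$ therefore reduces $q-q_c$ to an even tensor on $\mathbb H^2$. A second gauge change, of the form $n\zeta_1(s)\partial_n+(\zeta_0(s)+n^2\zeta_2(s))\partial_s$, reduces it to the stated form. We extend both gauge changes by cutoffs. ∎

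### 6.3. Gluing and smoothing

Absorb $a$ by changing the length of the axis of the cone. Near $L$, use the metric
$$g_\varepsilon^{\rm cone}+\varepsilon^2\chi(|n|/\varepsilon)\,k_0,$$
with $\chi$ as in §6.1. Its curvature is $-1+O(\varepsilon^2)$, and is exactly $-1$ for $|n|\le\varepsilon$. Patch it with $g_0+\varepsilon^2q$ on $\rho_1\le\rho\le\frac32\rho_1$.

The two metrics differ there by a smooth $O(\varepsilon^4)$ term, plus a term supported in $|n|\le3\varepsilon$ whose $n$-derivatives of order $i\le2$ are $O(\varepsilon^{4-i})$. This does not affect the limit curvature, the limit geodesic equation or its linearization. By Lemma 3.1, the curvature is at most $-1/K$ for small $\varepsilon$.

Pull this metric back to $M$. Its cone angle along $L$ is $\Omega=3\pi+O(\varepsilon)$. As in [GT], replace it near the axis by
$$dr^2+\cosh^2r\,ds^2+\sigma(r)^2\sinh^2r\,d\varphi^2,\qquad\varphi\in\mathbb R/\Omega\mathbb Z .$$
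Here $\sigma$ increases from $2\pi/\Omega$, its value near $r=0$, to 1, its value outside a tiny *core*. With $\varsigma=r\sigma'$, we have
$$(\sigma\sinh r)''\ge r^{-2}\sinh r\,(r\varsigma'+\varsigma+\sigma r^2).$$
Let $\varsigma$ rise slowly, then decay like $r^{-1/2}$ until it is negligible compared with $r^2$, and then cut it off. The curvature in the core is at most $-\frac12$. The core can be arbitrarily thin, and we can have $|\varsigma|+|r\varsigma'|\le\delta$ for any $\delta>0$.

This defines the **smooth negatively curved metric $g$ on $M$**. The core radius and $\delta$ are chosen last, as small as needed in terms of $\varepsilon$.

## 7. Geodesics and Jacobi fields

### 7.1. Straightening the orbits

**Lemma 7.1.** *Every orbit $o$ of $\psi_t$ in $\widetilde M$ stays within distance $C\nu\Lambda\rho_1\varepsilon$ of a unique geodesic $\gamma_o$. This geodesic depends continuously on $o$.*

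*Proof.* First use the cone metric, whose universal cover is CAT$(-1/K)$ [BH]. An orbit has geodesic curvature $O(\varepsilon^2)$ for $\rho\ge3\rho_1$, and at most $C\nu\Lambda\rho_1\varepsilon$ for $\rho\le3\rho_1$.

Join the ends of a long orbit segment by a geodesic. Consider a point of the segment at maximal distance from this geodesic. By convexity of the distance function, that distance is at most a constant times the geodesic curvature at the point. The constant is $K$ in general, which gives the bound $K\rho_1\varepsilon$.

If the point has $\rho\le3\rho_1$, this first bound places the whole configuration in $T_0$. The curvature there is at most $-\frac12$, so the constant can be taken to be $C$. At any other point, the bound is $O(\varepsilon^2)$.

Now let the segment grow. Finally, the geodesics of $g$ converge uniformly to those of the cone metric as the core shrinks. Uniqueness and continuity are standard in negative curvature. ∎

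We say that a ray *shadows* a forward orbit $o$ if it is asymptotic to $\gamma_o$ and starts within this distance of the orbit. By convexity it stays within three times this distance.

Put $T_1=\{\rho<\rho_1\}$. Outside $T_1$, as $\varepsilon\to0$, shadowing rays converge to solutions of (3.3). Such a solution lies over the same geodesic of $\mathbb H^2$ as the orbit, and its height differs from that of the orbit by at most $C\nu\Lambda\rho_1$.

### 7.2. Stable and unstable directions

Outside $T_1$, describe a Jacobi field by its normal displacement $x$ in $\mathbb H^2$ and the variation $z$ of its height. The stable and unstable directions of $\phi_t$ are $X-\partial$ and $X+\partial$. Define
$$e=z/x-(X-\partial)Y,\qquad e'=(X+\partial)Y-z/x,$$
where the derivatives of $Y$ are evaluated on the shadowed orbit. These quantities do not depend on the choice of height, and $e+e'=2D$.

A *stable test field* is a stable Jacobi field along a shadowing ray that starts in $\{\rho\ge\rho_0/2\}$, with initial values $x>0$ and $|e|\le\sqrt{\rho_1}$. *Unstable test fields* are defined in the same way, using backward rays and $e'$.

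**Proposition 7.2.** *Let $o$ be an orbit off $L$, and let $p\in\gamma_o$. There are two closed convex salient cones $C^s,C^u$ in the plane normal to $\gamma_o$ at $p$, with $C^s\cap\pm C^u=\{0\}$, that have the following property. If a ray and the orbit it shadows pass close enough to $\gamma_o$ and $o$ near $p$, then the values near $p$ of its stable test fields lie in $C^s$. Likewise, the values of unstable test fields lie in $C^u$.*

*Proof.* We treat stable fields. The unstable case follows by reversing time.

**Step 1: outside $T_1$.** Linearize (3.3). A stable field has $\dot x=-x$, and
$$(ex)^{\cdot\cdot}=Q\,ex+fx .$$
The error $f$ has two sources: the height difference between the ray and the orbit, and the loss of balance for $\rho\le3\rho_1$. By Proposition 5.2(3) and Lemma 6.1,
$$|f|\le K\rho_1\ \text{ outside }T_0,\qquad |f|\le C\nu\Lambda\rho_1/\rho\ \text{ in }T_0\setminus T_1.$$
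The values of $Q$ on the ray and on the orbit differ by at most $K\rho_1$ and $C\nu\rho_1/\rho$ in these two regions.

Let $\mu>0$ be the bounded solution of $\mu^2-\dot\mu=Q$. Stability gives
$$\dot e=-(\mu-1)e+j,\qquad j(t)=-\int_t^\infty f(t')\exp\Big(-\int_t^{t'}(\mu+1)\Big)dt'.\tag{7.1}$$
Later passages through $T_1$ enter this formula with $Q=1$ and $|f|\le C\nu\Lambda$. The reason, shown in Step 2, is that the Jacobi operator there is the identity up to $o(\varepsilon)$. The matrix Riccati solution therefore relaxes exponentially to the identity along them.

For $\varepsilon>0$, the equation for $x$ depends on $z$ through a coefficient $O(\varepsilon^2)$. So (7.1) holds up to an error $o(1)(1+|e|)$ as long as $|e|\le K/\varepsilon$, and $x$ keeps its sign.

Since $2\mu=\mu+Q/\mu+\dot\mu/\mu$, we have
$$\int\mu\ge\int\sqrt Q+\tfrac12\big[\log\mu\big].$$
By Proposition 5.2(2), the homogeneous part of (7.1) contracts exponentially outside $T_1$, uniformly in $\rho_1$. In the *deep zone* $\rho_1\le\rho\le\sqrt{\rho_1}$ we have $\mu=1+O(\nu)$. There the homogeneous part expands by at most $1+C\nu$, and $\int|j|\le C\nu\Lambda$ on each way in or out.

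**Step 2: a passage through $T_1$.** Put $\omega=\Lambda\varepsilon$. On $\partial T_1$, the slope of the field relative to the horizontal, measured with $g$, is $\varepsilon(e-\Lambda)+O(\nu\omega)$. Assume that at the entrance
$$-1/(100\,\varepsilon)\le e\le C\nu\Lambda.\tag{7.2}$$
A passage spends time $O(|\log\varepsilon|)$ in $\{|n|\ge\varepsilon\}$. Up to errors $o(\varepsilon)$ in all angles, we may therefore assume that the curvature is $-1$ outside the core.

*Suppose the ray misses the core.* It passes the axis on the same side as the orbit, since otherwise it would sweep an angle greater than $\pi$. The horizontal direction is parallel along it, up to the gluing rotations, which are $O(\varepsilon)$.

In constant curvature, stable fields keep their direction. The geometry beyond the exit multiplies the slope by $1+O(\nu)$ and adds $O(\nu\omega)$, as in (7.1). So $-2/\varepsilon\le e\le C\nu\Lambda$ at the exit.

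*Suppose the ray comes within twice the core radius of the axis.* The orbit then reaches $\rho\le C\nu\rho_1$. So it enters $T_1$ close to the line $\vartheta=-n$, and leaves close to the line $\vartheta=n$. By Proposition 5.2(3), the incoming and outgoing radial lines have slopes $-\omega$ and $+\omega$, up to $O(\nu\omega)$. The total variation of $\varphi$ along the passage is thus
$$\Theta=2\omega(1+O(\nu))\qquad\text{or}\qquad\Theta=\pi-2\omega(1+O(\nu)).$$
The first case occurs when the orbit does not cross the wall, and the second when it does. A passage that never ends has only the incoming part.

Let $\sigma_*$ be the value of $\sigma$ at the point closest to the axis. Keep $\varepsilon$ fixed, and let $\delta$ and the core radius tend to zero. Rescale by the least distance to the axis. On bounded time intervals around the closest point, the transverse motion converges to a solution of $\ddot{\mathbf x}=\mathbf x$ in a flat cone, which sweeps the angle $\sigma_*\Theta$.

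This limit does not degenerate. If the rescaled angular momentum tended to $0$, then $\Theta$ would tend to $0$. If it tended to $\infty$, then $\Theta$ would be at least $\pi$ in the limit. Hence the transverse speed is at most $r$ times a constant depending on $\varepsilon$. It follows that the Jacobi operator tends to the identity throughout the core.

In the flat limit, directions are preserved. The incoming radial line makes the angle $-\varpi$ with the outgoing one, where $\varpi=\sigma_*\Theta$ in the first case and $\varpi=\pi-\sigma_*\Theta$ in the second. Since $2\pi/\Omega\le\sigma_*\le1$,
$$\tfrac43\,\omega\,(1-C\nu)\ \le\ \varpi\ \le\ \tfrac\pi3+O(\omega).\tag{7.3}$$
The upper bound is less than $\pi/2$. This is where we use that the branching has order exactly three.

Away from the closest point, the ray is radial up to exponentially decaying errors, and the Jacobi equation splits. The radial component has the solutions $e^{\pm t}$. The angular component has the solution $\sigma\sinh r$. By the Wronskian, it has a second solution $(1+O(\delta))/(\sigma\sinh r)$.

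The slope of a stable field relative to the radial line is therefore proportional to $\sigma(r)$ on the way in, and to $1/\sigma(r)$ on the way out. Each of these two stages multiplies it by a factor between $\sigma_*$ and 1. As in the first case, the geometry beyond the exit adds only relative errors $O(\nu)$ and absolute errors $O(\nu\omega)$.

Combining this with (7.2) and (7.3), the angle of a stable test field satisfies:

- on the way in, it lies in $[-0.02,\ C\nu\omega]$, measured from the incoming radial line;
- on the way out, it lies in $[-\frac\pi3-0.03,\ -(\frac89-C\nu)\omega]$, measured from the outgoing radial line.

Both descriptions hold around the closest point. The angle $\sigma_*\Theta$ is acute in the first case and obtuse in the second, just as it is when $\sigma\equiv1$. So the sign of $x$ at the exit is the one given by the flow $\psi_t$. At the exit we obtain
$$-2/\varepsilon\le e\le(\tfrac{10}9+C\nu)\Lambda.\tag{7.4}$$

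**Step 3: the cones.** The time needed to cross the deep zone tends to infinity as $\rho_1\to0$. By Step 1, the bounds (7.4) thus improve to (7.2) before the next entrance to $T_1$. By induction on the passages, the following hold for small $\rho_1$:

- $x>0$ and $e\ge-K/\varepsilon$ outside $T_1$;
- $e\le D/4$ for $\rho\ge\sqrt{\rho_1}$;
- $e\le C\nu\Lambda$ in the deep zone, except on the way out from the core, where $e\le(\frac{10}9+C\nu)\Lambda$.

Unstable test fields satisfy the same bounds for $e'$, with the exception occurring on the way in to the core. The two exceptions cannot both occur near the same point. Also $D=\Lambda(1+O(\nu))$ in the deep zone. So near any point outside $T_1$, the upper bound for $e$ on stable fields and the upper bound for $e'$ on unstable fields add up to less than $2D$. This gives the two cones.

In $T_1$, for rays that miss the core, the horizontal line separates the two families. For rays that approach the core, consider the way out. There the unstable fields make an angle in $[-C\nu\omega,\,0.02]$ with the outgoing radial line. The line at angle $-\omega/2$ therefore separates them from the stable fields. The way in is symmetric. All these inequalities have margins that are uniform over nearby rays. ∎

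## 8. The foliation

**Lemma 8.1.** *Let $o$ be an orbit off $L$, and let $p\in\gamma_o$. For orbits $o'$ near $o$, the geodesics $\gamma_{o'}$ are pairwise disjoint in a neighbourhood of $p$.*

*Proof.* Parametrize the nearby orbits by product coordinates $(a,b)$, where $a$ varies along stable arcs and $b$ along unstable arcs, both oriented by $x>0$. Foliate a neighbourhood of $p$ by parallel coordinate discs transverse to $\gamma_o$, and fix one of these discs. Let $p(a,b)$ be the point where the corresponding geodesic meets it. We enlarge the cones of Proposition 7.2 slightly, so that they apply in all these discs.

Fix $b$. For all but countably many $a$, the orbit $(a,b)$ does not converge to $L$ in the past. It then lies outside $T_0$ at some times $-t_j\to-\infty$. At time $-t_j$, take the positively oriented stable arc of a fixed small length starting on this orbit. Its other end lies on an orbit $(a_j,b)$, where $a_j\downarrow a$.

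By Lemma 7.1, we can deform this arc so that it joins the two corresponding geodesics. Its tangent vectors then have $x>0$ and $|e|\le K\rho_1+o(1)$. The rays from the deformed arc to the common forward endpoint are shadowing rays, and their variation fields are stable test fields. For large $j$, they all pass close to $p$. Integrating along the arc gives
$$p(a_j,b)-p(a,b)\in C^s\setminus\{0\}.$$

Let $\ell$ be a linear form that is positive on $C^s\setminus\{0\}$. The continuous function $a\mapsto\ell(p(a,b))$ has nonnegative upper right Dini derivative outside a countable set, so it is nondecreasing. By the last display, it is not constant on any interval. Hence
$$p(a',b)-p(a,b)\in C^s\setminus\{0\}\qquad\text{for }a'>a.$$
Likewise, $p(a,b')-p(a,b)\in C^u\setminus\{0\}$ for $b'>b$. Since $C^s\cap\pm C^u=\{0\}$, the map $(a,b)\mapsto p(a,b)$ is injective. ∎

*Proof of Theorem 1.2.* For $v\in\widetilde M$, let $\gamma_v$ be the geodesic associated with the orbit of $v$. Let $\tau_v(t)$ be the arclength parameter of the point of $\gamma_v$ closest to $\psi_tv$. Put
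$$f(v)=\gamma_v\Big(\int_0^1\tau_v(t)\,dt\Big).$$
This map is continuous and equivariant, so it descends to a map $f:M\to M$ homotopic to the identity. Since $\tau_v(t+1)>\tau_v(t)$, it sends each orbit in $\widetilde M$ homeomorphically onto its geodesic. In particular, it maps $L$ homeomorphically onto $L$.

By Lemma 8.1, $f$ is locally injective on $M\setminus L$, so it is a local homeomorphism there. The set $M\setminus L$ is connected, so all its points have the same local degree. Since $f$ has degree one, each point of $M\setminus L$ has exactly one preimage.

Suppose that $f(v)=f(v')$ for some $v\notin L$ and $v'\in L$. The image of a small neighbourhood of $v$ is a neighbourhood of $f(v')$. It therefore contains the images of points near $v'$ that are not in $L$. By local injectivity, some of these images lie off $L$. Such an image has two preimages, which is a contradiction.

So $f$ is a homeomorphism. It carries the orbit foliation of $\psi_t$ to a foliation of $(M,g)$ by oriented geodesics. Their unit tangent field is continuous, and it generates a stationary geodesic motion. ∎
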